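\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ccO}{\mathcal{O}}
\newcommand{\ccS}{\mathcal{S}}
\newcommand{\multito}{\rightrightarrows}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Agr}{Agr}

\title{Maps of Mori Dream Spaces:\\
       complete descriptions from Farkas' lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

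\begin{document}
\maketitle

\begin{abstract}
Buczy\'nski and K\k{e}dzierski showed that a rational map of Mori Dream Spaces
can be written in Cox coordinates, using roots of homogeneous elements,
by one formula valid wherever the map is regular.
We give a short and direct proof of their theorem.
The formula comes from extending a homomorphism of abelian groups,
and its exponents are adjusted using Farkas' lemma on linear inequalities.
The argument is constructive and involves no toric geometry.
\end{abstract}

\medskip
{\footnotesize
\noindent\textbf{keywords:}
Cox ring, Mori Dream Space, multi-valued map, complete description,
Farkas' lemma.}

\section{Introduction}

A rational map of projective spaces is given by a sequence of forms of equal
degree. Once their common factors are cancelled, the forms compute the map at
every point where it is regular.
For toric varieties the same is true in Cox coordinates, provided one admits
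roots of homogeneous polynomials.
This is a theorem of Brown and Buczy\'nski \cite{BB}; morphisms to smooth toric
varieties, where no roots are needed, were treated earlier by Cox \cite{Cox}.

A \emph{Mori Dream Space} $X$ has a finitely generated Cox ring
\[
   S[X]=\bigoplus_{[D]\in\Cl(X)}H^0(X,\ccO_X(D)),
\]
and a quotient map $\pi_X\colon\widehat X\to X$ defined on an open subset
$\widehat X$ of $\overline X=\Spec S[X]$.
So one can ask for formulae of the same kind for maps between such varieties.
In this article we give a new proof of the following answer, which is due to
Buczy\'nski and K\k{e}dzierski \cite[Thm~1.1 and \S8]{BK}.

\begin{thm}\label{thm_main}
For every rational map $\varphi\colon X\dashrightarrow Y$ of Mori Dream Spaces
there is a multi-valued map $\Phi\colon\overline X\multito\overline Y$ with the
following properties.
\begin{itemize}
\item[\textnormal{(C)}]
   If $\varphi$ is regular at $x$ and $\pi_X(\xi)=x$, then
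   $\Phi(\xi)\subset\widehat Y$ and $\pi_Y(\Phi(\xi))=\{\varphi(x)\}$.
\item[\textnormal{(Z)}]
   If $f\in S[Y]$ is homogeneous, then $\Phi^*f$ is a homogeneous multi-valued
   section, and it is zero if and only if $\varphi(X)\subset\Supp(f)$.
\end{itemize}
If $\varphi$ is regular everywhere, then $\Phi^*$ maps $S[Y]$ into a finite
extension of $S[X]$ generated by roots of homogeneous elements of $S[X]$.
\end{thm}

Multi-valued sections and maps are recalled in Section~\ref{sec_multi}.
Neither variety is assumed to be complete, quasi-projective or $\QQ$-factorial.

The proof in \cite{BK} first characterises descriptions by homogeneity and
relevance conditions, and constructs one which is valid generically.
It then shows that the locus where a description fails has pure codimension one,
embeds $Y$ in a toric variety, and removes the components of that locus one at a
time using the fan of a toric stratum.
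For morphisms of $\QQ$-factorial Mori Dream Spaces, under additional assumptions
on the source, Hochenegger and Martinengo \cite{HM} construct a lift by means of
root stacks.

We keep the plan of \cite{BB,BK}: choose roots to get a first formula, then
rescale it by fractional powers of equations of divisors.
Our main point is that the exponents only need to satisfy finitely many linear
inequalities, and that the condition for their solvability given by Farkas' lemma
holds for a trivial reason: \emph{regular functions pull back to regular
functions}.
Property (C) is then checked by evaluation on an affine chart of $Y$.
In this way the homogeneity and relevance criteria, the purity statement, the
toric case and the embedding theorem all become unnecessary.
From \cite{BB,BK} we use definitions, but no results.

The effectivity and support conditions that we impose are a version, with
rational coefficients, of those defining Berchtold's geometric pullbacks
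\cite[\S2]{Be}, which govern liftings of morphisms of toric varieties.
Schr\"oer \cite[\S1]{Sc} regards a different problem about pulling back Weil
divisors as a linear programme.
Extending a lift across a divisor after taking a root is also the theme of
valuative criteria for stacks, such as \cite{BIS}.

Theorem~\ref{thm_main} follows from Propositions~\ref{prop_ring},
\ref{prop_agree} and~\ref{prop_regular}, and its proof is concluded in
Section~\ref{sec_complete}.

\section{Preliminaries}

Varieties are irreducible, separated, and defined over an algebraically closed
field $\kk$ of characteristic $0$.
As in \cite{BK}, a Mori Dream Space is a normal variety $X$ with
$H^0(X,\ccO_X^*)=\kk^*$, whose class group and Cox ring are finitely generated.
Here $S[X]=H^0(X,\ccS_X)$, where $\ccS_X=\bigoplus_{[D]}\ccO_X(D)$ is the Cox
sheaf \cite[\S1.4.2]{ADHL}.
We use the following notation and standard facts.

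\begin{itemize}
\item The ring $S[X]$ is a domain \cite[Thm~1.5.1.1]{ADHL}.
   Its field of fractions is $S(X)$, and $\overline{S(X)}$ is a fixed algebraic
   closure.
\item The natural map from the relative spectrum $\widehat X=\Spec_X\ccS_X$ to
   $\overline X$ is an open embedding \cite[Construction~1.6.3.1]{ADHL}.
   The structure morphism is $\pi_X\colon\widehat X\to X$.
\item $M_X\subset S(X)^*$ is the multiplicative group of ratios of non-zero
   homogeneous elements of $S[X]$.
   The kernel of $\deg\colon M_X\to\Cl(X)$ is the group $K(X)^*$ of non-zero
   rational functions.
   Indeed, a ratio of two sections of $\ccO_X(D)$ is a rational function, and a
   rational function $u$ with polar divisor $D$ is the ratio of the sections $u$
   and $1$ of $\ccO_X(D)$.
\item A non-zero section $f$ of $\ccO_X(D)$, represented by a rational function
   $u$, has the divisor $(f)=D+\operatorname{div}(u)$.
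   This extends to a homomorphism from $M_X$ to the group of Weil divisors
   \cite[\S1.5.2]{ADHL}.
   Taking $u=1$, we see that each effective divisor is $(f)$ for a homogeneous
   $f\in S[X]$.
   We write $\ord_E f$ for the coefficient of a prime divisor $E$ in $(f)$, and
   we put $\Supp(0)=X$.
\item We call $f\in M_X$ \emph{regular at} a point $x\in X$, not necessarily
   closed, if $\ord_E f\ge0$ for all prime divisors $E\ni x$.
   By the definition of $\ccO_X(D)$, this means that $f$ is a section of $\ccS_X$
   near $x$, and then $f$ is a regular function near $\pi_X^{-1}(x)$.
   In degree $0$ this is the usual notion of regularity, as $X$ is normal.
   Both $f$ and $f^{-1}$ are regular at $x$ exactly when $x\notin\Supp(f)$.
\end{itemize}

\subsection{Affine charts}

\begin{lemma}\label{lem_chart}
Let $V$ be a non-empty affine open subset of a Mori Dream Space $Y$.
Then $V=Y\setminus\Supp(g)$ for some homogeneous $g\in S[Y]$, and for any such $g$
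\[
   H^0(V,\ccS_Y)=S[Y][g^{-1}],\qquad
   \pi_Y^{-1}(V)=\{\eta\in\overline Y\mid g(\eta)\ne0\}.
\]
\end{lemma}

\begin{proof}
The complement of a non-empty affine open subset of a variety is empty or of pure
codimension one \cite[Cor.~21.12.7]{EGA}, so $g$ exists.
It is invertible in $H^0(V,\ccS_Y)$.
A non-zero homogeneous $f\in H^0(V,\ccS_Y)$ has poles only along $\Supp(g)$, so
$fg^n\in S[Y]$ for large $n$. This gives the first equality.
The second follows, because $V$ is affine and hence
$\pi_Y^{-1}(V)=\Spec H^0(V,\ccS_Y)$.
\end{proof}

\subsection{Linear inequalities}

We need Farkas' lemma over $\QQ$, see \cite[Ch.~7]{Sch}.
For completeness we include its classical proof by Fourier--Motzkin elimination.

\begin{lemma}\label{lem_farkas}
Let $W$ be a finite dimensional $\QQ$-vector space, and let $(d_i,c_i)$ be
finitely many elements of $W\times\QQ$.
Suppose that $\sum m_ic_i\ge0$ whenever $m_i\in\QQ_{\ge0}$ and $\sum m_id_i=0$.
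Then there is a linear form $w\colon W\to\QQ$ with $c_i+w(d_i)\ge0$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. If $W=0$, the hypothesis gives $c_i\ge0$.
Otherwise write $W=W'\oplus\QQ$ and $d_i=(d_i',a_i)$.
Rescaling each pair $(d_i,c_i)$ by a positive number, we may assume
$a_i\in\{-1,0,1\}$.
The pairs $(d'_i,c_i)$ with $a_i=0$, together with the pairs
$(d'_i+d'_j,c_i+c_j)$ with $a_i=1$ and $a_j=-1$, inherit the hypothesis.
Let $w'\colon W'\to\QQ$ be a solution for them. Then
\[
   -c_i-w'(d_i')\le c_j+w'(d_j')\qquad\text{whenever } a_i=1,\ a_j=-1.
\]
So some $t\in\QQ$ satisfies $t\ge-c_i-w'(d_i')$ for all $a_i=1$ and
$t\le c_j+w'(d_j')$ for all $a_j=-1$.
Take $w(d',a)=w'(d')+ta$.
\end{proof}

\section{Multi-valued sections and maps}\label{sec_multi}

We recall the definitions of \cite[\S3]{BK}.
From now on $X$ and $Y$ are Mori Dream Spaces, and $y_1,\dots,y_N$ are arbitrary
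fixed homogeneous generators of $S[Y]$.

\begin{defin}
An element $\gamma\in\overline{S(X)}$ is a \emph{homogeneous multi-valued section}
if $\gamma^r\in M_X\cup\{0\}$ for some $r\ge1$.
A \emph{multi-valued map} $\Phi\colon\overline X\multito\overline Y$ is given by a
$\kk$-algebra homomorphism $\Phi^*\colon S[Y]\to\overline{S(X)}$ for which all
$\Phi^*y_i$ are homogeneous multi-valued sections.
\end{defin}

The non-zero homogeneous multi-valued sections form a multiplicative group $H_X$,
closed under taking roots.
Each $\ord_E$ extends to a homomorphism $H_X\to\QQ$ by
$\ord_E\gamma=\frac1r\ord_E(\gamma^r)$.
As before, $\gamma\in H_X$ is \emph{regular at} $x$ if $\ord_E\gamma\ge0$ for all
$E\ni x$.

To define the values of $\Phi$, write $(\Phi^*y_i)^{r_i}=a_i/b_i$ in lowest terms.
That is, $a_i,b_i\in S[X]$ are homogeneous and their divisors have no common
component, and $b_i=1$ if $a_i=0$.
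Put $b=b_1\dotsm b_N$ and
\[
   \Reg\Phi=\{b\ne0\}\subset\overline X,\qquad
   \Gamma(\Phi)=S[X][b^{-1},\Phi^*y_1,\dots,\Phi^*y_N]\subset\overline{S(X)}.
\]
For a closed point $\xi\in\overline X$, the set $\Phi(\xi)$ is the image in
$\overline Y$ of the fibre of $\Spec\Gamma(\Phi)$ over $\xi$.
In other words, $\eta\in\Phi(\xi)$ if and only if there is a homomorphism
$e\colon\Gamma(\Phi)\to\kk$ with
\begin{equation}\label{equ_value}
   e(a)=a(\xi)\ \text{ for } a\in S[X],\qquad
   e(\Phi^*f)=f(\eta)\ \text{ for } f\in S[Y].
\end{equation}
The extension $S[X][b^{-1}]\subset\Gamma(\Phi)$ is finite, so
$\Phi(\xi)\ne\emptyset$ for $\xi\in\Reg\Phi$.

We will use one rule for computing with these values.
Let $\eta\in\Phi(\xi)$ and $f,h\in S[Y]$, and let $q\in S(X)$ be regular at $\xi$.
Then
\begin{equation}\label{equ_rule}
   \Phi^*f=q\cdot\Phi^*h\quad\Longrightarrow\quad f(\eta)=q(\xi)\,h(\eta).
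\end{equation}
To see this, multiply by a denominator of $q$ not vanishing at $\xi$ and apply
\eqref{equ_value}.

\section{Multi-valued maps from group homomorphisms}\label{sec_construction}

Fix a rational map $\varphi\colon X\dashrightarrow Y$, with domain of regularity
$\Reg\varphi$. Let $\zeta\in Y$ be the image of the generic point of $X$.
We have a ring homomorphism $\varphi^*\colon\ccO_{Y,\zeta}\to K(X)$, whose kernel
is the maximal ideal. Consider the group
\[
   A=\{f\in M_Y\mid\zeta\notin\Supp(f)\}
    =\{f\in M_Y\mid\varphi(X)\not\subset\Supp(f)\}.
\]
Its subgroup of elements of degree $0$ is $A^0=\ccO_{Y,\zeta}^*$.

\begin{defin}
A \emph{multiplicative pullback} is a group homomorphism $\theta\colon A\to H_X$
which agrees with $\varphi^*$ on $A^0$.
\end{defin}

The extraction of roots in the next proof is as in \cite[\S6]{BK}.

\begin{prop}\label{prop_ring}
Multiplicative pullbacks exist.
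Each multiplicative pullback $\theta$ determines a multi-valued map $\Phi$
satisfying \textnormal{(Z)}, given on homogeneous $f\in S[Y]$ by
\[
   \Phi^*f=\begin{cases}\theta(f)&\text{if } f\in A,\\
                        0&\text{otherwise.}\end{cases}
\]
If $f,h\in S[Y]$ are homogeneous of the same degree and $h\in A$, then
\begin{equation}\label{equ_ratio}
   \Phi^*f=\varphi^*(f/h)\cdot\Phi^*h.
\end{equation}
\end{prop}

\begin{proof}
The degree embeds $A/A^0$ in $\Cl(Y)$.
So $A/A^0$ is a direct sum of cyclic groups, generated by the classes of some
$h_1,\dots,h_k\in A$.
If the class of $h_j$ has finite order $r$, let $\theta(h_j)$ be any $r$-th root of
$\varphi^*(h_j^r)$. Otherwise let $\theta(h_j)=1$.
These choices respect all relations, and so extend $\varphi^*$ from $A^0$ to $A$.

Now let $\theta$ be any multiplicative pullback.
For $f,h$ as in the statement, $f/h$ lies in $\ccO_{Y,\zeta}$, and it is a unit
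exactly when $f\in A$.
If it is a unit, \eqref{equ_ratio} holds because $\theta$ is a homomorphism
extending $\varphi^*$. If it is not, both sides are zero.

By \eqref{equ_ratio}, $\Phi^*$ is $\kk$-linear on every graded piece of $S[Y]$ that
meets $A$, and it is zero on the other pieces.
Thus it extends to a linear map on $S[Y]$, with $\Phi^*1=1$.
For homogeneous $f,f'\in S[Y]$ we have $\Supp(ff')=\Supp(f)\cup\Supp(f')$, so
$ff'\in A$ if and only if both $f$ and $f'$ are in $A$.
Hence $\Phi^*$ is multiplicative.
Property (Z) holds by construction.
\end{proof}

\section{The agreement locus}\label{sec_agree}

Following \cite[\S\S6 and 8]{BK}, the \emph{agreement locus} $\Agr(\Phi,\varphi)$
consists of the closed points $\xi\in\pi_X^{-1}(\Reg\varphi)$ such that
\[
   \Phi(\xi)\subset\widehat Y\quad\text{and}\quad
   \pi_Y(\Phi(\xi))=\{\varphi(\pi_X(\xi))\}.
\]
The map $\Phi$ is a \emph{complete description} of $\varphi$ if every such $\xi$
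qualifies, that is, if (C) holds.
We show that agreement can be ensured by conditions on orders along divisors
(compare \cite[\S3]{Be} and \cite[\S7]{BK}).

\begin{prop}\label{prop_agree}
Let $\Phi$ be determined by a multiplicative pullback $\theta$, and let
$x\in\Reg\varphi$ be a closed point.
Let $V=Y\setminus\Supp(g)$ be an affine neighbourhood of $\varphi(x)$ as in
Lemma~\ref{lem_chart}; in particular $g\in A$.
Suppose that $\theta(g)$, $\theta(g^{-1})$ and all $\theta(y_i)$ with $y_i\in A$ are
regular at $x$.
Then every closed point $\xi\in\pi_X^{-1}(x)$ lies in $\Agr(\Phi,\varphi)$.
\end{prop}

\begin{proof}
By the assumption on the $y_i$, none of the divisors $(b_i)$ of the denominators
passes through $x$.
So $\xi\in\Reg\Phi$ and $\Phi(\xi)\ne\emptyset$. Take any $\eta\in\Phi(\xi)$.

Choose $r\ge1$ with $q=\Phi^*(g^r)\in M_X$.
Both $q$ and $q^{-1}$ are regular at $x$, hence at $\xi$.
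Rule \eqref{equ_rule} with $h=1$ gives $g(\eta)^r=q(\xi)\ne0$.
By Lemma~\ref{lem_chart}, $\eta\in\widehat Y$ and $\pi_Y(\eta)\in V$.

Let $u$ be a regular function on $V$.
By the same lemma $u=f/g^n$, with $f\in S[Y]$ homogeneous of degree $n\deg g$.
By \eqref{equ_ratio} we have $\Phi^*f=\varphi^*u\cdot\Phi^*(g^n)$, and $\varphi^*u$
is regular at $x$. So \eqref{equ_rule} gives
\[
   u(\pi_Y(\eta))=\frac{f(\eta)}{g(\eta)^n}=(\varphi^*u)(x)=u(\varphi(x)).
\]
Regular functions separate the points of the affine variety $V$.
Therefore $\pi_Y(\eta)=\varphi(x)$.
\end{proof}

\section{Existence of complete descriptions}\label{sec_complete}

It remains to find one $\theta$ for which Proposition~\ref{prop_agree} applies at
all points of $\Reg\varphi$.

\begin{prop}\label{prop_regular}
For every finite subset $F\subset A$ there is a multiplicative pullback $\theta$
such that, for all $f\in F$ and $x\in\Reg\varphi$,
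\[
   f\text{ is regular at }\varphi(x)\quad\Longrightarrow\quad
   \theta(f)\text{ is regular at }x.
\]
\end{prop}

\begin{proof}
Start with any multiplicative pullback $\theta_0$.
Below, $E$ runs through the prime divisors of $X$ which meet $\Reg\varphi$.
Let $\zeta_E\in Y$ be the image of the generic point of $E$, and let $F_E$ be the
set of those $f\in F$ that are regular at $\zeta_E$.
We claim that there is a linear form $w_E\colon\Cl(Y)\otimes\QQ\to\QQ$ with
\begin{equation}\label{equ_system}
   \ord_E\theta_0(f)+w_E(\deg f)\ge0\qquad\text{for all } f\in F_E.
\end{equation}

We check the hypothesis of Lemma~\ref{lem_farkas}.
Suppose $\sum_{f\in F_E}m_f\deg f=0$ in $\Cl(Y)\otimes\QQ$, with
$m_f\in\QQ_{\ge0}$.
After multiplying by a positive integer, we may assume that the $m_f$ are integers
and that the sum vanishes in $\Cl(Y)$.
Then $u=\prod f^{m_f}\in A^0$ is a rational function regular at $\zeta_E$.
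Its pullback is regular at the generic point of $E$, so
\[
   \sum_{f\in F_E}m_f\ord_E\theta_0(f)=\ord_E\theta_0(u)=\ord_E\varphi^*u\ge0.
\]
This proves the claim.

For all but finitely many $E$ the orders $\ord_E\theta_0(f)$, $f\in F$, all vanish,
and there we take $w_E=0$.
Choose $r\ge1$ such that every $rw_E$ has integer values on $\Cl(Y)$.
Let $t_E\in H_X$ be an $r$-th root of a homogeneous element of $S[X]$ with divisor
$E$, and set
\[
   \theta(f)=\theta_0(f)\cdot\prod_E t_E^{\,r\,w_E(\deg f)}\qquad(f\in A).
\]
This is a homomorphism equal to $\theta_0$ in degree $0$, so it is a multiplicative
pullback. Moreover, $\ord_E\theta(f)$ is the left hand side of \eqref{equ_system}.

Now let $f\in F$ be regular at $\varphi(x)$, and let $E$ be a prime divisor through
$x$. The points of $\Reg\varphi$ at whose image $f$ is regular form an open set.
This set contains $x$, hence also the generic point of $E$.
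Thus $f\in F_E$ and $\ord_E\theta(f)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Cover $Y$ by affine open sets $V_j=Y\setminus\Supp(g_j)$, $j=1,\dots,m$, as in
Lemma~\ref{lem_chart}. Apply Proposition~\ref{prop_regular} to
\[
   F=A\cap\{y_1,\dots,y_N,\ g_1^{\pm1},\dots,g_m^{\pm1}\},
\]
and let $\Phi$ be the multi-valued map determined by the resulting $\theta$.
It satisfies (Z) by Proposition~\ref{prop_ring}.

Given a closed point $x\in\Reg\varphi$, pick $j$ with $\varphi(x)\in V_j$.
Then $g_j$, $g_j^{-1}$ and all $y_i\in A$ belong to $F$ and are regular at
$\varphi(x)$. So their images under $\theta$ are regular at $x$, and
Proposition~\ref{prop_agree} gives (C).

Finally, suppose $\Reg\varphi=X$.
Then each non-zero $\Phi^*y_i$ is regular at every point of $X$, so one of its
powers is a homogeneous element of $S[X]$.
The required finite extension is $S[X][\Phi^*y_1,\dots,\Phi^*y_N]$.
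\end{proof}

\begin{rem}
The proof is a recipe for $\Phi$: decompose the subgroup $\deg A\subset\Cl(Y)$ into
cyclic summands to get $\theta_0$, then solve finitely many systems
\eqref{equ_system}.
The subgroup $\deg A$ is generated by the degrees of those $y_i$ that lie in $A$.
Indeed, an element of $A$ written in lowest terms is a ratio of two elements of
$A\cap S[Y]$. For $f\in A\cap S[Y]$ we have $\Phi^*f\ne0$, so some monomial in the
$y_i$ of degree $\deg f$ has a non-zero image, and all its factors lie in $A$.
\end{rem}

\begin{example}
Let $Y=\{z_1z_4=z_2z_3\}\subset\kk^4$, which is not $\QQ$-factorial.
Here $S[Y]=\kk[y_1,\dots,y_4]$ is graded by $\Cl(Y)=\ZZ$ with degrees $1,1,-1,-1$,
and $\pi_Y=(y_1y_3,\,y_1y_4,\,y_2y_3,\,y_2y_4)$.
Let $X=\kk^3$ and
\[
   \varphi(x_1,x_2,x_3)=(x_1,\ x_1x_3,\ x_1x_2,\ x_1x_2x_3).
\]
As $Y$ is affine, we use a single chart with $g_1=1$.
The choice $\theta_0(y_2)=1$ sends $(y_1,\dots,y_4)$ to
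$(x_2^{-1},\,1,\,x_1x_2,\,x_1x_2x_3)$.
Write $w_i$ for $w_E(1)$, where $E=\{x_i=0\}$.
The systems \eqref{equ_system} amount to $0\le w_1\le1$, $w_2=1$ and $w_3=0$.
So every rational $w\in[0,1]$ yields a complete description
\[
   \Phi(x_1,x_2,x_3)=\bigl(x_1^{w},\ x_1^{w}x_2,\ x_1^{1-w},\ x_1^{1-w}x_3\bigr),
\]
where all powers of $x_1$ are formed from one fixed root.
Such non-uniqueness for targets that are not $\QQ$-factorial was observed in
\cite{BB}.
\end{example}

\end{document}
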